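\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Stability of groupoid $C^*$-algebras]{Stability of $\boldsymbol{C^*}$-algebras associated to \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an \'etale groupoid with property~A whose unit space is finite-dimensional, or merely countable-dimensional. We prove that a reduced twisted $C^*$-algebra of $G$ is stable if and only if it has no nonzero unital quotients and no tracial states. This extends Tomforde's theorem from graphs to finitely aligned higher-rank graphs, and to amenable groupoids and actions of exact groups on such spaces. It follows that if $G$ is also minimal and topologically principal, then the algebra is stably finite or purely infinite. Two examples show that neither hypothesis on $G$ can be dropped from the stability theorem.
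\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra $A$ is stable if $A\cong A\otimes\K$. Two obstructions are easy to see: a stable algebra has no nonzero unital quotient, and it has no tracial state. In 1997 R\o rdam showed that there are further obstructions, even for simple nuclear algebras \cite{Ror}. Soon afterwards Hjelmborg, using his work with R\o rdam \cite{HR}, proved that there are no others for the $C^*$-algebras of locally finite graphs. He asked for which $C^*$-algebras this remains true, and pointed out the connection with the question of whether a simple algebra must be stably finite or purely infinite \cite{Hje}. Tomforde then settled the case of arbitrary graphs \cite[Theorem~3.2]{Tom}.

Later progress has gone through comparison properties. Ortega, Perera, and R\o rdam obtained the criterion, with quasitraces, under a comparison hypothesis on the Cuntz semigroup \cite{OPR}. The finite/infinite dichotomy for Cantor actions and ample groupoids was proved under a similar hypothesis on the type semigroup \cite{RoS,BL,RS}. Dynamical comparison was established for actions of many nonamenable groups in \cite{GGKN}, and for certain Deaconu--Renault groupoids in \cite{GHK}. In 2026 Glasner and Liu proved it for all actions of amenable groups on compact zero-dimensional spaces, and for their free actions on finite-dimensional ones \cite{GL}. Elek and Tim\'ar \cite{ET}, in the principal case, and Liu, Ma, and Wu \cite{LMW} carried this over to minimal amenable ample groupoids. On the other hand, dynamical comparison fails for some minimal actions of free groups \cite{BP}, and the dichotomy fails for an amenable groupoid with infinite-dimensional unit space \cite{KM}.

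In this paper we prove the stability criterion without assuming comparison, amenability, ampleness, minimality, or freeness. Theorem~\ref{stable-thm} applies to every twisted \'etale groupoid that has property~A and a countable-dimensional unit space. Property~A is a form of exactness, enjoyed by amenable groupoids and by all actions of exact groups. For groupoids that are both amenable and ample, the main step could also be deduced from \cite[Theorem~B]{LMW}, which is the closest earlier result that we know. In general it cannot come from dynamical comparison: there are groupoids covered by our theorem for which the required subequivalence is not implemented by bisections (Remark~\ref{no-bisections}). In Corollary~\ref{dichotomy} we obtain the dichotomy under the same two hypotheses. This extends the pure infiniteness results for $C^*$-algebras in \cite{ET,LMW} both beyond amenability and beyond dimension zero.

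The proof starts from a continuous transport of mass that spreads a given compact set thinly over its complement. We do not round this transport to a matching. We only cancel its short cycles, as one does in the classical transportation problem, and we then show that the square root of the new transport is an operator that is bounded below. Here we use the argument by which property~A yields operator norm localization \cite{Sak}.

In \S\ref{examples-sec} we show that the criterion fails if either hypothesis is removed. In particular, it fails for some ample groupoids.

\section{Preliminaries}

We refer to \cite{Ren,Sims} for background. By a \emph{groupoid} we mean a nonempty, second countable, locally compact, Hausdorff, \'etale groupoid $G$. Its unit space is denoted by $X$, its range and source maps by $r$ and $s$, and $G_x:=s^{-1}(x)$. A compact subset of $G$ meets the fibers of $r$ and $s$ in sets of bounded cardinality. For $w\in C_c(G)$ we define functions in $C_c(X)$ by
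$$s_*w(x):=\sum_{s(\gamma)=x}w(\gamma),\qquad r_*w(x):=\sum_{r(\gamma)=x}w(\gamma).$$
A Radon measure $\mu$ on $X$ is \emph{invariant} if $\mu(s_*w)=\mu(r_*w)$ for all $w$. A subset of $X$ is \emph{invariant} if it is a union of orbits. Supports of functions are always closed supports.

A twist $\Sigma$ over $G$ determines a Hermitian line bundle over $G$, and $C^*_r(G,\Sigma)$ is a completion of the convolution algebra $C_c(G,\Sigma)$ of its compactly supported continuous sections. The regular representations $\pi_x$, $x\in X$, form a faithful family. After choosing a unit vector in each fiber of the bundle, $\pi_x$ acts on $\ell^2(G_x)$, and
$$|\pi_x(t)_{\beta,\alpha}|=|t(\beta\alpha^{-1})|\qquad\text{for }t\in C_c(G,\Sigma).$$
A function $f\in C_0(X)$ acts diagonally, with entries $f(r(\alpha))$. The subalgebra $C_c(X)$ contains an approximate unit, and restriction defines a faithful conditional expectation $\Phi$ onto $C_0(X)$.

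\begin{definition}\label{propA}
A groupoid $G$ has \emph{property~A} if for every compact $S\subseteq G$ and $\eps>0$ there is $L\in\N$ with the following property. For each $x\in X$ there are a set $I$ and nonnegative unit vectors $\xi_\alpha\in\ell^2(I)$, $\alpha\in G_x$, such that
\begin{enumerate}
\item $\langle\xi_\alpha,\xi_{\alpha'}\rangle\geq1-\eps$ whenever $\alpha'\alpha^{-1}\in S$;
\item for each $i\in I$, at most $L$ elements $\alpha$ satisfy $\xi_\alpha(i)\neq0$.
\end{enumerate}
\end{definition}

This is Yu's property~A for the fibers $G_x$, uniformly in $x$. No continuity in $x$ is required. The property passes to open subgroupoids. It holds for the transformation groupoid of any action of a countable exact group, because exact groups have property~A \cite{Oz}. It also holds if $G$ is amenable \cite{ADR}. Indeed, in that case there is $g\in C_c(G)^+$ with $\sum_{\gamma\in G_y}g(\gamma)^2=1$ for $y\in s(S)\cup r(S)$ and $\sum_{\gamma\in G_{r(\eta)}}g(\gamma)g(\gamma\eta)\geq1-\eps$ for $\eta\in S$. We take $I=G_x$, with $\xi_\alpha(\beta)=g(\beta\alpha^{-1})$ if $r(\alpha)\in s(S)\cup r(S)$, and $\xi_\alpha=\delta_\alpha$ otherwise.

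\begin{definition}
A separable metrizable space is \emph{zero-dimensional} if it has a base of clopen sets. It is \emph{countable-dimensional} if it is a countable union of zero-dimensional subspaces, which need not be closed.
\end{definition}

Every separable metrizable space of finite covering dimension is countable-dimensional. We shall use the following separation theorem \cite[\S1.2]{Eng}: if $Z$ is a zero-dimensional subspace of a separable metrizable space $K$, then $K$ has a countable base of open sets whose boundaries miss $Z$.

For positive elements of a $C^*$-algebra $A$, we write $a\lesssim b$ when $a$ is a limit of elements $z^*bz$. We use the elementary properties of this relation found in \cite[\S2]{KR}, and the following known facts.

\begin{lemma}\label{stab-facts}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}
\item[(i)] If $A$ is stable, it has no nonzero unital quotients and no tracial states \cite[Proposition~5.1]{HR}.
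\item[(ii)] If for all $a\in A^+$ and $\eps>0$ there is $y\in A$ with $y^2=0$ and $\|y^*y-a\|<\eps$, then $A$ is stable \cite[Theorem~2.1 and Proposition~2.2]{HR}.
\item[(iii)] Let $p_0,p_1,\ldots$ be orthogonal projections whose partial sums form an approximate unit. If $A$ is stable, then $p_0\lesssim p_1+\cdots+p_n$ for some $n$ \cite[Lemma~2.1]{Hje}.
\end{enumerate}
\end{lemma}

\section{Stability of groupoid $C^*$-algebras}

\begin{definition}
For $K\subseteq X$ compact and $U\subseteq X$ open, we write $K\prec U$ if there are $f,h\in C_c(X)^+$ with $f>0$ on $K$, $\supp h\subseteq U$, and $f\lesssim h$ in $C^*_r(G,\Sigma)$.
\end{definition}

If $K\prec U$, then $K'\prec U'$ for some compact neighborhood $K'$ of $K$ and some relatively compact open $U'\subseteq U$. If $K_i\prec U_i$ for finitely many pairwise disjoint $U_i$, then $\bigcup K_i\prec\bigcup U_i$.

\begin{theorem}\label{stable-thm}
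Let $G$ be a groupoid with property~A whose unit space $X$ is countable-dimensional, and let $\Sigma$ be a twist over $G$. The following are equivalent.
\begin{enumerate}
\item[(a)] $C^*_r(G,\Sigma)$ is stable.
\item[(b)] $C^*_r(G,\Sigma)$ has no nonzero unital quotients and no tracial states.
\item[(c)] $X$ has no nonempty compact invariant subset and no invariant probability measure.
\item[(d)] For all compact $K,F\subseteq X$ and $\theta>0$ there is $w\in C_c(G)^+$ with $s_*w>1$ on $K$, $r_*w<\theta$ on $X$, and $r(\supp w)\cap F=\emptyset$.
\item[(e)] $K\prec X\setminus F$ for all compact $K,F\subseteq X$.
\end{enumerate}
\end{theorem}

In particular, stability does not depend on the twist.

\begin{corollary}\label{classes}
An algebra $A$ of any of the following kinds is stable if and only if it has no nonzero unital quotients and no tracial states:
\begin{enumerate}
\item[(i)] $C^*(\Lambda)$, for a countable finitely aligned $k$-graph $\Lambda$;
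\item[(ii)] $C_0(X)\rtimes_r\Gamma$, for a countable exact group $\Gamma$ and a second countable, locally compact, Hausdorff, countable-dimensional space $X$;
\item[(iii)] a separable nuclear $C^*$-algebra having a Cartan subalgebra with countable-dimensional spectrum.
\end{enumerate}
Consequently, such an $A$ is stable as soon as some $M_n(A)$ is.
\end{corollary}

\begin{proof}
In (i), $A$ is the $C^*$-algebra of an amenable ample groupoid \cite{FMY,RW}. In (ii) we use the transformation groupoid. In (iii), $A\cong C^*_r(G,\Sigma)$ with $X$ the given spectrum \cite{Ren}, and $G$ is amenable because $A$ is nuclear \cite{Tak}. Finally, a unital quotient or a tracial state of $A$ yields one of $M_n(A)$.
\end{proof}

Every directed graph is a finitely aligned $1$-graph, so (i) contains the equivalence of (a) and (b) in \cite[Theorem~3.2]{Tom}.

\begin{corollary}\label{dichotomy}
In Theorem~\ref{stable-thm}, suppose also that $G$ is minimal and topologically principal. Then the simple algebra $A=C^*_r(G,\Sigma)$ is stably finite if $X$ has a nonzero invariant Radon measure, and is purely infinite otherwise.
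\end{corollary}

\begin{proof}
A nonzero invariant Radon measure $\mu$ has full support. Thus $\mu\circ\Phi$ is a faithful, densely defined, lower semicontinuous trace, and $A$ is stably finite.

Suppose there is no such measure. Then $X$ has no isolated points, since otherwise it would be a single discrete orbit and counting measure would be invariant. Let $0\neq a\in A^+$. Choose $x$ with trivial isotropy and $3\delta:=\Phi(a)(x)>0$, and choose $b\in C_c(G,\Sigma)$ with $\|a-b\|<\delta$. If $g\in C_c(X)$ satisfies $0\leq g\leq1=g(x)$ and has small enough support, then $gbg=g^2\Phi(b)$. Hence $\|gag-g^2\Phi(a)\|<2\delta$, so that
$$0\neq f:=(g^2\Phi(a)-2\delta)_+\lesssim a.$$

Delete one point from $\{f>0\}$ to obtain a nonempty noncompact open set $U$. The groupoid $G|_U$ is minimal, so it has no nonempty compact invariant set. It has no invariant probability measure either: since $U$ meets every orbit, such a measure would extend along bisections to an invariant Radon measure on $X$. By Theorem~\ref{stable-thm}, the hereditary subalgebra $C^*_r(G|_U,\Sigma|_U)$ is stable. A strictly positive $f_0\in C_0(U)$ is therefore properly infinite, and by simplicity $c\lesssim f_0$ for every $c\in A^+$ \cite[Propositions~3.7 and~3.5]{KR}. Since $f_0\lesssim f\lesssim a$ and $A\neq\C$, the algebra $A$ is purely infinite.
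\end{proof}

\begin{remark}\label{b-c}
Conditions (b) and (c) are equivalent for every twisted groupoid. A nonempty compact invariant set $Y$ gives the unital quotient $C^*_r(G|_Y,\Sigma|_Y)$, and an invariant probability measure $\mu$ gives the tracial state $\mu\circ\Phi$. For the converse, recall that $C_0(X)$ contains an approximate unit. Hence a tracial state restricts to an invariant probability measure. Likewise, the image of $C_0(X)$ in a nonzero unital quotient contains the unit, and this image is $C_0(Y)$ for a closed invariant set $Y$, which must then be compact and nonempty.
\end{remark}

The proof of Theorem~\ref{stable-thm} needs three lemmas. The \emph{graph} of a matrix has the row indices and the column indices as its two classes of vertices, with one edge for each nonzero entry.

\begin{lemma}\label{forest}
Let $T$ be a finite matrix whose graph is a forest. If its columns have norm $1$ and its rows have norm at most $1/\sqrt5$, then $T^*T\geq1/5$.
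\end{lemma}

\begin{proof}
Root each tree. Write $T=T_1+T_2$, where $T_1$ consists of the entries whose column is the parent of their row. Each row of $T_1$ has at most one nonzero entry, so the columns of $T_1$ are orthogonal. Each column of $T_2$ has at most one nonzero entry, of modulus at most $1/\sqrt5$. Hence the columns of $T_1$ have norm at least $2/\sqrt5$. The rows of $T_2$ are orthogonal, so $\|T_2\|\leq1/\sqrt5$. Therefore $\|T\xi\|\geq\|T_1\xi\|-\|T_2\xi\|\geq\|\xi\|/\sqrt5$.
\end{proof}

We regard a set $E\subseteq G$ as the edge set of a bipartite multigraph on two copies of $X$, with $\gamma$ joining $s(\gamma)$ in the first copy to $r(\gamma)$ in the second. A \emph{cycle of length $2l$} in $E$ is a tuple $(\gamma_1,\ldots,\gamma_{2l})\in E^{2l}$ such that, with indices modulo $2l$,
$$r(\gamma_{2i-1})=r(\gamma_{2i}),\qquad s(\gamma_{2i})=s(\gamma_{2i+1}),\qquad\gamma_i\neq\gamma_{i+1}.$$
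If $E$ is compact, then its cycles of length $2l$ form a compact set, because $r$ and $s$ are locally injective. As in any multigraph, a cycle of minimal length has distinct entries.

\begin{lemma}\label{girth}
Let $K\subseteq X$ be compact and zero-dimensional, and let $\Omega\subseteq G$ be open and relatively compact. Call $w\in C_c(\Omega)^+$ admissible if $s_*w>1$ on $K$ and $r_*w<1/5$ on $X$. If there is an admissible function, then for every $L$ there is an admissible $w$ such that $E(w):=\supp w\cap s^{-1}(K)$ has no cycle of length at most $2L$.
\end{lemma}

\begin{proof}
The set $s^{-1}(K)$ is closed in $G$ and zero-dimensional. Call a compact, relatively open subset of $\Omega\cap s^{-1}(K)$ \emph{sufficient} if it contains $E(w)$ for some admissible $w$. Sufficient sets exist. We shall prove the following claim.
\begin{quote}
Let $E$ be sufficient, let $B_1,\ldots,B_{2l}\subseteq\Omega$ be disjoint open bisections, and let $\mathcal P\subseteq B_1\times\cdots\times B_{2l}$ be a compact set of cycles. Then some sufficient $E'\subseteq E$ contains no cycle from $\mathcal P$.
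\end{quote}
The lemma follows by induction on $l$. Indeed, if $E$ has no cycle of length less than $2l$, then its cycles of length $2l$ have distinct entries. By compactness they are covered by finitely many sets $\mathcal P$ as above, which we remove one after another.

To prove the claim, choose an admissible $w$ with $E(w)\subseteq E$. Discard the cycles of $\mathcal P$ that are not in $E$, and remove the closed set $s^{-1}(K)\setminus E$ from each $B_i$. Let $O$ be the open set of $x\in X$ for which there are elements $\gamma_i=\gamma_i(x)\in B_i$ with
$$s(\gamma_1)=x,\quad r(\gamma_1)=r(\gamma_2),\quad s(\gamma_2)=s(\gamma_3),\quad\ldots,\quad r(\gamma_{2l-1})=r(\gamma_{2l}).$$
The maps $\gamma_i:O\to B_i$ and $\sigma:=s\circ\gamma_{2l}:O\to X$ are homeomorphisms onto open sets. The cycles in $\mathcal P$ correspond to a compact set $P\subseteq O$ of fixed points of $\sigma$. For $\varphi\in C_c(O)$ put $\partial\varphi:=\sum_i(-1)^i\varphi\circ\gamma_i^{-1}\in C_c(\Omega)$, extending functions by zero. Consecutive terms cancel under $r_*$ or $s_*$, and
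\begin{equation}\label{marginals}
r_*\partial\varphi=0,\qquad s_*\partial\varphi=\varphi\circ\sigma^{-1}-\varphi.
\end{equation}

Let $m(x):=\min\{w(\gamma_i(x)):i\text{ odd}\}$. For $n\geq1$, let $O_n$ be the set of $x$ such that $\sigma^j(x)$ is defined, lies in $O$, and satisfies $|m(\sigma^j(x))-m(x)|<1/n$ for $0\leq j\leq n$. This is an open neighborhood of $P$. Choose $\psi\in C_c(O_n)$ with $0\leq\psi\leq m$ and $\psi=m$ on $P$, and set
$$\varphi:=\frac1n\sum_{j=0}^{n-1}\psi\circ\sigma^{-j},\qquad v:=w+\partial\varphi,\qquad w':=(v-1/n)_+.$$
Then $0\leq\varphi\leq m+1/n$, $\varphi=m$ on $P$, and $\|\varphi\circ\sigma^{-1}-\varphi\|_\infty\leq\|w\|_\infty/n$. Since the $B_i$ are disjoint, $v\geq-1/n$, and so $\|w'-v\|_\infty\leq2/n$. By \eqref{marginals} and the bound on the fibers of $\Omega$, the function $w'$ is admissible when $n$ is large.

The function $v$ vanishes on $s^{-1}(K)\setminus E$, and at some entry of every cycle in $\mathcal P$. On $\supp w'$ we have $v\geq1/n$. Thus $E(w')$ and $\{\gamma\in E:v(\gamma)=0\}$ are disjoint compact subsets of $E$. Any clopen $E'\subseteq E$ that contains the first and misses the second proves the claim.
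\end{proof}

\begin{lemma}\label{compare}
Suppose $G$ has property~A. Let $K\subseteq X$ be compact and zero-dimensional, and let $U\subseteq X$ be open. If some $w\in C_c(G)^+$ satisfies $s_*w>1$ on $K$, $r_*w<1/5$ on $X$, and $r(\supp w)\subseteq U$, then $K\prec U$.
\end{lemma}

\begin{proof}
Choose a relatively compact open $\Omega\supseteq\supp w$ with $r(\overline\Omega)\subseteq U$. Put $S:=\overline\Omega{}^{-1}\overline\Omega$, and choose $M\geq1$ with $|S\cap G_y|\leq M$ for all $y$. Let $L$ be given by Definition~\ref{propA} for $S$ and $\eps=1/(10M)$. By Lemma~\ref{girth} we may assume that $w\in C_c(\Omega)^+$ and that $E(w)$ has no cycle of length at most $2L$.

Since $E(w)$ is compact and zero-dimensional, it is covered by finitely many disjoint open sets over which the line bundle is trivial. So there is a continuous section $e$ with $|e|\leq1$ everywhere and $|e|=1$ near $E(w)$. By compactness, $K$ has a compact neighborhood $K'$ such that $s_*w>1$ on $K'$, and such that $\supp w\cap s^{-1}(K')$ lies in $\{|e|=1\}$ and has no cycle of length at most $2L$. Define $t\in C_c(G,\Sigma)$ by
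$$t(\gamma):=\Bigl(\frac{w(\gamma)}{\max\{1,s_*w(s(\gamma))\}}\Bigr)^{1/2}e(\gamma).$$

Fix $x\in X$, and let $T$ be the restriction of $\pi_x(t)$ to $\ell^2(G_x\cap r^{-1}(K'))$. Its columns are finitely supported unit vectors, and its rows have norm at most $1/\sqrt5$. A cycle $\alpha_1,\beta_1,\ldots,\alpha_l,\beta_l$ in the graph of $T$ gives the cycle $(\beta_1\alpha_1^{-1},\beta_1\alpha_2^{-1},\ldots,\beta_l\alpha_1^{-1})$ in $\supp w\cap s^{-1}(K')$, so $l>L$. By Lemma~\ref{forest}, the compression of $Q:=T^*T$ to any set of at most $L$ coordinates is at least $1/5$.

Take $\xi_\alpha$ as in Definition~\ref{propA}, and let $D_i$ be the diagonal operator with entries $\xi_\alpha(i)$. Each $D_i$ has at most $L$ nonzero entries and $\sum_iD_i^2=1$. Hence
$$Q':=\sum_iD_iQD_i\geq1/5.$$
The entries of $Q'$ are $\langle\xi_\alpha,\xi_{\alpha'}\rangle Q_{\alpha',\alpha}$. Moreover $|Q_{\alpha',\alpha}|\leq1$, and $Q_{\alpha',\alpha}=0$ unless $\alpha'\alpha^{-1}\in S$. So each row and column of $Q-Q'$ has at most $M$ nonzero entries, each of modulus at most $\eps$. Therefore $\|Q-Q'\|\leq1/10$ and $Q\geq1/10$.

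Choose $f\in C_c(X)^+$ supported in $K'$ and strictly positive on $K$. Choose $h\in C_c(U)^+$ equal to $1$ on $r(\overline\Omega)$. Since $x$ was arbitrary, $f^2\leq10ft^*tf=10ft^*htf$. Thus $f\lesssim h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable-thm}]
(a) $\Longrightarrow$ (b) $\Longrightarrow$ (c): See Lemma~\ref{stab-facts}(i) and Remark~\ref{b-c}.

\medskip\noindent(c) $\Longrightarrow$ (d): For $f,h\in C_c(X)^+$, write $f\approx h$ if $f=s_*w$ and $h=r_*w$ for some $w\in C_c(G)^+$. This relation is reflexive and symmetric, and it respects sums and positive multiples. It is also transitive. Indeed, suppose $w$ and $w'$ implement $f\approx h$ and $h\approx k$. With $0/0=0$, the functions $w'/\sqrt{h\circ s}$ and $w/\sqrt{h\circ r}$ are continuous, being dominated by $\sqrt{w'}$ and $\sqrt w$. Their untwisted convolution implements $f\approx k$. Finally, if $w$ implements $f_1+f_2\approx h$, then the functions $w\cdot(f_i/(f_1+f_2))\circ s$ give a decomposition $h=h_1+h_2$ with $f_i\approx h_i$.

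We claim that $\delta:=\inf\{\|h\|_\infty:h\approx f\}$ is zero for every $f$. If $\delta>0$, the Hahn--Banach theorem gives a real measure $\mu$ of norm one with $\mu(h)\geq\delta$ for all $h\approx f$. Replacing $\mu$ by $|\mu|$, we may assume $\mu\geq0$. Put
$$\nu(g):=\inf\{\mu(h):h\approx g\},\qquad g\in C_c(X)^+.$$
By the previous paragraph, $\nu$ is additive, positively homogeneous, and constant on $\approx$-classes. Hence it is an invariant Radon measure. It is finite because $\nu\leq\mu$, and nonzero because $\nu(f)\geq\delta$. This contradicts (c).

Now let $K$, $F$, and $\theta$ be given. The points whose orbits lie in $F$ form a compact invariant set, which is empty by (c). Thus $s$ maps the open set $r^{-1}(X\setminus F)$ onto $X$. Choose $\chi\in C_c(X)$ with $0\leq\chi\leq1$ and $\chi=1$ near $F$. A partition of unity gives $v\in C_c(r^{-1}(X\setminus F))^+$ with $s_*v=\chi$. For every $h\in C_c(X)^+$ we have
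$$h\approx h':=(1-\chi)h+r_*\bigl(v\cdot(h\circ s)\bigr),$$
where $\supp h'\cap F=\emptyset$ and $\|h'\|_\infty\leq(1+\|r_*v\|_\infty)\|h\|_\infty$. Take $f>1$ on $K$, and take $h\approx f$ so small that $\|h'\|_\infty<\theta$. Any $w$ implementing $f\approx h'$ satisfies (d), since $r(\supp w)=\supp h'$.

\medskip\noindent(d) $\Longrightarrow$ (e): Call a compact set $K$ \emph{movable} if $K\prec X\setminus F$ for every compact $F$. Suppose that $Z\subseteq X$ is zero-dimensional and that every compact subset of $K\setminus Z$ is movable. We first show that $K$ is then movable.

Given $F$, choose $w$ as in (d) with $\theta=1/5$, and a relatively compact open set $U_0\supseteq r(\supp w)$ disjoint from $F$. Let $O_1,O_2,\ldots$ be a base for $K$ whose boundaries $N_1,N_2,\ldots$ in $K$ miss $Z$. Each $N_i$ is movable. So we may successively choose relatively compact open sets $V_i\supseteq N_i$ and $U_i$ with
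$$\overline{V_i}\prec U_i\subseteq X\setminus(F\cup\overline{U_0}\cup\cdots\cup\overline{U_{i-1}}).$$
The compact set $K_0:=K\setminus\bigcup_{i\geq1}V_i$ misses every $N_i$, so the sets $O_i\cap K_0$ form a clopen base for it. Lemma~\ref{compare} gives $K_0\prec U_0$, and hence $\overline{V_0}\prec U_0$ for some relatively compact open $V_0\supseteq K_0$. Finitely many of $V_0,V_1,\ldots$ cover $K$. Since the $U_i$ are disjoint, $K\prec X\setminus F$.

Now write $X=\bigcup_{n\geq1}Z_n$ with each $Z_n$ zero-dimensional. If some compact set were not movable, we would obtain a decreasing sequence of compact sets $K_n$, none of them movable, with $K_n\cap Z_n=\emptyset$. Their intersection is empty, so some $K_n$ is empty. But the empty set is movable.

\medskip\noindent(e) $\Longrightarrow$ (a): Let $a\geq0$ and $\eps>0$. Choose positive contractions $e,g\in C_c(X)$ with $\|eae-a\|<\eps/2$ and $ge=e$. Applying (e) with $K=\supp e$ and $F=\supp g$, we find $h\in C_c(X)^+$ with $gh=0$ and $eae\lesssim e\lesssim h$. Choose $z$ with $\|z^*hz-eae\|<\eps/2$. Then $y:=h^{1/2}zg$ satisfies $y^2=0$ and $\|y^*y-a\|<\eps$, so Lemma~\ref{stab-facts}(ii) applies.
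\end{proof}

\section{The two hypotheses on the groupoid}\label{examples-sec}

\begin{theorem}\label{sharp}
Each of the following classes contains a groupoid $G$ such that $C^*_r(G)$ has no nonzero unital quotients and no tracial states, but is not stable:
\begin{enumerate}
\item[(i)] principal amenable groupoids;
\item[(ii)] groupoids with zero-dimensional unit space.
\end{enumerate}
\end{theorem}

Part (i) is to be expected in view of \cite{KM}. We give a short example based on the characteristic class method of Villadsen and R\o rdam \cite{Vil,Ror}.

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Put $d_k:=(k+1)2^k$, and for $n\geq0$ let
$$X_n:=\prod_{1\leq k\leq n}\R P^{d_k}\times\prod_{k>n}S^{d_k},\qquad Y_n:=X_n\times\{1,\ldots,2^n\}.$$
Under the natural covering map $q_n:Y_0\sqcup\cdots\sqcup Y_n\to X_n$, each $Y_j$ has $2^n$ sheets. The equivalence relation $G_n:=\{(y,y'):q_n(y)=q_n(y')\}$ is a compact open subgroupoid of $G_{n+1}$. So $G:=\bigcup_nG_n$, with the inductive limit topology, is principal and amenable, with unit space $\bigsqcup_nY_n$. Every orbit meets every $Y_n$, and an invariant measure gives all the $Y_n$ the same mass. Hence (c) holds, and so does (b) by Remark~\ref{b-c}.

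Suppose $C^*_r(G)$ is stable. By Lemma~\ref{stab-facts}(iii) and approximation, $1_{Y_0}\lesssim1_{Y_1}+\cdots+1_{Y_n}$ in $C^*_r(G_n)$ for some $n$. This algebra consists of the endomorphisms of the bundle $V_0\oplus\cdots\oplus V_n$ over $X_n$, where $V_j$ has fiber $\ell^2(q_n^{-1}(x)\cap Y_j)$ at $x$. Thus $V_0$ embeds in $V_1\oplus\cdots\oplus V_n$.

For $I\subseteq\{1,\ldots,n\}$, let $L_I$ be the tensor product of the real tautological line bundles of the factors indexed by $I$. Then $V_j$ is the sum of $2^j$ copies of $\bigoplus_{I\subseteq\{j+1,\ldots,n\}}L_I\otimes\C$. As $V_0$ contains $L_{\{1,\ldots,n\}}$, the real bundle
$$W:=L_{\{1,\ldots,n\}}\otimes_\R(V_1\oplus\cdots\oplus V_n)$$
has a nowhere vanishing section. It is the sum, over $1\leq j\leq n$ and $I\supseteq\{1,\ldots,j\}$, of $2^{j+1}$ copies of $L_I$.

Restrict $W$ to a copy of $\prod_{k\leq n}\R P^{d_k}$, whose mod $2$ cohomology ring is $\mathbb F_2[x_1,\ldots,x_n]/(x_1^{d_1+1},\ldots,x_n^{d_n+1})$. The top Stiefel--Whitney class of $W$ is a product with one factor $\sum_{k\in I}x_k$ for each summand $L_I$. The number of factors with $\max I=k$ is
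$$2^{k+1}+\sum_{j=1}^{k-1}2^{j+1}2^{k-j-1}=d_k.$$
So the leading monomial of the product, in the lexicographic order with $x_n>\cdots>x_1$, is $\prod_kx_k^{d_k}$. The class is therefore nonzero, which contradicts the existence of the section.
\end{proof}

For part (ii) we combine a universal action of the kind studied in \cite{AE} with the construction of Higson, Lafforgue, and Skandalis \cite{HLS}. As in \cite{Wil}, finite quotients will make the reduced algebra detect the full norm.

For $1\leq J\leq\infty$, let $\Gamma_J$ be the free product of $J$ groups of order two, with generators $a_j$. An \emph{orientation} of a $\Gamma_J$-set $\Omega$ is a choice of subsets $C_j$ with $\Omega=C_j\sqcup a_jC_j$. Let $Z_J$ be the compact space of orientations of $\Gamma_J$ itself. We write its points as $\{0,1\}$-valued functions $z$ with $z(a_jg,j)=1-z(g,j)$. It is a $\Gamma_J$-space under $(tz)(g,j)=z(gt,j)$, oriented by the sets $C_j=\{z:z(1,j)=1\}$.

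Let $\A_J$ be the algebraic crossed product of the locally constant functions on $Z_J$ by $\Gamma_J$. It is generated by unitaries $u_g$ and the projections $c_j:=1_{C_j}$, and $\A_\infty=\bigcup_{J<\infty}\A_J$. For any oriented $\Omega$, the equivariant map $\omega\mapsto(1_{C_j}(g\omega))_{g,j}\in Z_J$ gives a representation $\pi_\Omega$ of $\A_J$ on $\ell^2(\Omega)$. In the same way $\A_J$ acts on $L^2(\Omega)$ if $\Omega$ has an invariant measure and the $C_j$ are measurable.

The next lemma uses the finite approximation argument of \cite{Bow}, Gaussian processes, and the Maharam extension \cite{Mah}.

\begin{lemma}\label{squares}
Let $J<\infty$ and $q=q^*\in\A_J$. If $\pi_\Omega(q)\geq0$ for every finite oriented $\Gamma_J$-set $\Omega$, then $q+1$ is a finite sum of elements $y^*y$ with $y\in\A_J$.
\end{lemma}

\begin{proof}
\textsc{Step I.} We show that $\langle qF,F\rangle\geq0$ whenever $\Omega$ is measurably oriented, has an invariant $\sigma$-finite measure, and $F\in L^2(\Omega)$. We may assume that $F$ is simple. Choose $R$ so that $(qF)(\omega)$ is determined by the \emph{type} of $\omega$, meaning the list of the values $F(g\omega)$ and $1_{C_j}(g\omega)$ for $|g|\leq R$. There are finitely many types. Call a type \emph{live} if it lists a nonzero value of $F$.

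Let $m(\tau)$ be the measure of the set of points of type $\tau$. Let $m_j(\tau,\tau')$ be the measure of the set of $\omega\in C_j$ of type $\tau$ such that $a_j\omega$ has type $\tau'$. We retain only those numbers that involve a live type. They are finite, and
$$m(\tau)=\sum_{\tau'}\bigl(m_j(\tau,\tau')+m_j(\tau',\tau)\bigr)\qquad\text{for all $j$ and all live $\tau$.}$$
Also $\langle qF,F\rangle=\sum_{\tau\text{ live}}m(\tau)\kappa(\tau)$, where $\kappa(\tau)$ is the value of $(qF)\overline F$ on type $\tau$. Suppose this sum is negative. The equations are homogeneous with integer coefficients. So they have a nonnegative integer solution $m'$, with the same zero entries as $m$, such that $\sum m'(\tau)\kappa(\tau)<0$.

Take $m'(\tau)$ points labeled $\tau$ for each live $\tau$. Give each point the value of $F$ and the memberships in the $C_j$ that its label lists at $g=1$. For live $\tau$ and $\tau'$, let $a_j$ interchange $m'_j(\tau,\tau')$ points labeled $\tau$ with as many labeled $\tau'$, using no point twice for the same $j$. Now add a twin copy of this structure, with all memberships reversed and $F=0$. Wherever $a_j$ is still undefined, let it interchange a point and its twin. The result is a finite oriented $\Gamma_J$-set.

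If $m'_j(\tau,\tau')$ or $m'_j(\tau',\tau)$ is positive, then the entry of $\tau'$ at $h$ equals that of $\tau$ at $ha_j$ whenever $|h|,|ha_j|\leq R$. Suppose $F(y)\neq0$. Every type that can occur within $R$ steps of the label of $y$ lists the value $F(y)$, and so is live. Hence $gy$ lies in the first copy for $|g|\leq R$, and the same compatibility shows that the actual type of $y$ is its label. On our finite set we therefore have $\langle qF,F\rangle=\sum m'(\tau)\kappa(\tau)<0$, contrary to hypothesis.

\textsc{Step II.} We show that $\phi(q)\geq0$ for every linear functional $\phi$ on $\A_J$ with $\phi(1)=1$ and $\phi(y^*y)\geq0$ for all $y$. Since $\A_J$ is spanned by unitaries, the GNS representation is by bounded operators, and each $f\mapsto\phi(u_gfu_h^*)$ is a complex measure on $Z_J$. Choose a quasi-invariant probability measure $\mu$ with respect to which all these measures have densities $k_z(g,h)$. Let $\rho_t$ be the density of $B\mapsto\mu(tB)$. After discarding an invariant null set, $\rho$ is a cocycle, the kernels $k_z$ are positive semidefinite, and
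$$k_z(gt,ht)=\rho_t(z)\,k_{tz}(g,h).$$
For $\lambda>0$, let $P_{z,\lambda}$ be the centered complex Gaussian measure on $\C^{\Gamma_J}$ with $\int\overline{\xi(g)}\xi(h)\,dP_{z,\lambda}(\xi)=k_z(g,h)/\lambda$. The action
$$t(z,\lambda,\xi):=\bigl(tz,\ \lambda/\rho_t(z),\ \xi(\,\cdot\,t)\bigr)$$
preserves $d\mu(z)\,d\lambda$ in the first two coordinates. By the identity for $k_z$, it preserves $d\mu(z)\,d\lambda\,dP_{z,\lambda}(\xi)$. Pull back the orientation from $Z_J$, and put $F_N(z,\lambda,\xi):=\xi(1)1_{[1,N]}(\lambda)/\sqrt{\log N}$. Then
$$\langle fu_h^*F_N,F_N\rangle=\int f(z)k_z(1,h)\Bigl(\frac1{\log N}\int_1^N1_{[1,N]}\bigl(\lambda/\rho_h(z)\bigr)\frac{d\lambda}\lambda\Bigr)d\mu(z).$$
By dominated convergence this tends to $\phi(fu_h^*)$ as $N\to\infty$. Step~I now gives $\phi(q)\geq0$.

\textsc{Step III.} For a unitary $u$ we have $2\pm(u+u^*)=(1\pm u)^*(1\pm u)$. So $1$ is an algebraic interior point of the cone of sums of elements $y^*y$ in the self-adjoint part of $\A_J$. If $q+1$ were outside this cone, the Hahn--Banach theorem would give $\phi$ as in Step~II with $\phi(q+1)\leq0$, which is impossible.
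\end{proof}

The last step of the next proof is the round elimination argument for sinkless orientations from \cite{Bra}.

\begin{lemma}\label{no-squares}
For $J<\infty$ there are no $t_1,\ldots,t_J,y_1,\ldots,y_N\in\A_J$ with
$$\sum_jt_j^*c_jt_j=1+\sum_iy_i^*y_i.$$
\end{lemma}

\begin{proof}
Consider the subdivided Cayley tree of $\Gamma_J$. Its \emph{nodes} are the \emph{vertices} $g\in\Gamma_J$ and the \emph{edges} $\{g,a_jg\}$, of color $j$. Each edge is at distance one from its two vertices, and $B(p,R)$ denotes the closed ball about a node $p$. A point $z\in Z_J$ is an arbitrary choice of a \emph{head} for each edge, namely its vertex $g$ with $z(g,j)=1$. We call data attached to the nodes and depending on $z$ \emph{local} if they are equivariant under right translations, and the data at $p$ depend only on the heads of the edges within a fixed distance of $p$. Local data take finitely many values up to translation. We write $n_+(M)$ for the number of positive eigenvalues of a finitely supported Hermitian matrix $M$.

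\textsc{Step I.} Let $(M_p)$ be a local family of Hermitian matrices indexed by the vertices, with $M_p$ supported on the vertices in $B(p,R)$. Suppose $\sum_pM_p$ is diagonal with strictly positive diagonal entries. We claim that there is a local antisymmetric integer function $m$ on pairs of adjacent nodes such that
\begin{equation}\label{flow}
n_+(M_p)-\sum_{q}m(p,q)\geq\begin{cases}1&\text{if $p$ is a vertex,}\\0&\text{if $p$ is an edge.}\end{cases}
\end{equation}
We use induction on $R$. For $R=0$ take $m=0$. For $R\geq1$, call a node \emph{active} if its distances to the vertices have the parity of $R$. Of two adjacent nodes exactly one is active. If $q$ is inactive, then $M_q$ is already supported in $B(q,R-1)$.

Let $p$ be active. Let $U_0$ be the set of vertices within distance $R-2$ of $p$. For each neighbor $q$ of $p$, let $U_q$ be the set of vertices at distance $R$ from $p$ in the direction of $q$. If $u\in U_q$ and $u'\in U_{q'}$ with $q\neq q'$, then $p$ is the only node within distance $R$ of both. Since $\sum_pM_p$ is diagonal, $M_p(u,u')=0$.

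Subtract a small constant from the diagonal of every block $B_{p,q}:=M_p[U_q,U_q]$. This does not increase $n_+(M_p)$. By locality one constant can be chosen so that all these blocks become invertible and $\sum_pM_p$ stays strictly positive. Now put
$$M_{p,q}:=M_p[\,\cdot\,,U_q]\,B_{p,q}^{-1}\,M_p[U_q,\cdot\,].$$
This matrix is supported on $U_0\cup U_q\subseteq B(q,R-1)$, and $n_+(M_{p,q})\leq n_+(B_{p,q})$. The Schur complement $M'_p:=M_p-\sum_qM_{p,q}$ is supported on $U_0$, and by Sylvester's law of inertia
$$n_+(M'_p)=n_+(M_p)-\sum_qn_+(B_{p,q}).$$
For inactive $q$ put $M'_q:=M_q+\sum_pM_{p,q}$. The family $(M'_p)$ is local, has the same sum, and is supported in balls of radius $R-1$. Set $m_1(p,q)=-m_1(q,p):=n_+(B_{p,q})$ for $p$ active. As $n_+$ is subadditive, $n_+(M'_p)\leq n_+(M_p)-\sum_qm_1(p,q)$ at every node. Adding $m_1$ to the function given by induction for $(M'_p)$ proves the claim.

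\textsc{Step II.} Suppose the identity in the lemma holds. Let $\pi_z$ be the representation on $\ell^2(\Gamma_J)$ given by the orientation $z$, and let $P_g$ be the projection onto $\C\delta_g$. For an edge $e$ of color $j$ with head $g$, and for a vertex $v$, put
$$M_e:=\pi_z(t_j)^*P_g\pi_z(t_j),\qquad M_v:=-\sum_i\pi_z(y_i)^*P_v\pi_z(y_i).$$
These matrices are local, are supported in balls of a fixed radius, and sum to $1$. Also $n_+(M_e)\leq1$ and $n_+(M_v)=0$. By \eqref{flow}, $\sum_{e\ni v}m(e,v)\geq1$ for every vertex $v$, and $\sum_{v\in e}m(e,v)\leq1$ for every edge $e$. Say that $e$ \emph{selects} $v\in e$ if $m(e,v)\geq1$. We have found a local rule under which each edge selects at most one of its vertices, and every vertex is selected.

\textsc{Step III.} We show that no such rule exists. Suppose the selection made by $e$ depends only on the heads in $B(e,2k)$, with $k\geq1$. Say that $v$ \emph{claims} $e$ if $e$ selects $v$ for every orientation agreeing with $z$ on $B(v,2k-1)$. No edge is claimed by both its vertices. Every vertex $v$ claims an edge: the sets $B(e,2k)\setminus B(v,2k-1)$, $e\ni v$, are disjoint, so otherwise we could combine orientations to leave $v$ unselected.

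Define a new rule by letting $e$ select $v$ if $v$ claims $e$ for some orientation agreeing with $z$ on $B(e,2k-2)$. Every vertex is selected. No edge selects both its vertices: the two sets $B(v,2k-1)\setminus B(e,2k-2)$, $v\in e$, are disjoint, so otherwise we could combine orientations to make both claim $e$. The new rule is equivariant, and $k$ has decreased by one.

We thus reach $k=0$. By equivariance, the edges of a given color then always select their heads, always select their tails, or never select. So the edges at a vertex can be oriented to leave it unselected, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
For finite $J$, the group $\Gamma_J$ is a finitely generated, residually finite retract of $\Gamma:=\Gamma_\infty$. So there is a decreasing sequence of finite index normal subgroups $N_n$ of $\Gamma$, consisting of words of even length, such that every finite index subgroup of every such $\Gamma_J$ contains $N_n\cap\Gamma_J$ for large $n$. In particular $N_\infty:=\bigcap_nN_n$ is trivial. Let $\Gamma$ act on the second coordinate of the compact zero-dimensional space
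$$Y:=\{(n,z)\in(\N\cup\{\infty\})\times Z_\infty:z\text{ is fixed by }N_n\},$$
and pull the sets $C_j$ back to $Y$. The triples $(g,n,z)$ with $g\in N_n$ form a normal subgroupoid of the isotropy of $\Gamma\ltimes Y$. It is clopen, since each $g\neq1$ lies in only finitely many $N_n$. Hence the quotient $H$ is a Hausdorff \'etale groupoid with unit space $Y$.

There is a natural $*$-homomorphism $\A_\infty\to C_c(H)$. Every locally constant element of $C_c(H)$ agrees, over all large $n$, with an element of its image. Its composition with the regular representation at $(n,z)$ is $\pi_{\Gamma/N_n}$ for the orientation defined by $z$, and every orientation of $\Gamma/N_n$ arises in this way.

Let $\mathcal R$ be the full equivalence relation on $\{0,1,2,\ldots\}$, and let $G$ be the restriction of $H\times\mathcal R$ to
$$X:=(Y\times\{0\})\cup\bigcup_{j\geq1}(C_j\times\{j\}).$$
Since $Y=C_j\sqcup a_jC_j$, every orbit meets every $C_j\times\{j\}$, and an invariant measure gives each of these sets half the mass of $Y\times\{0\}$. Hence (c) holds, and so does (b).

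Suppose $C^*_r(G)$ is stable. Lemma~\ref{stab-facts}(iii) gives $t_1,\ldots,t_J\in C^*_r(H)$ with $\sum_jt_j^*c_jt_j=1$. By approximating and rescaling, we obtain $t_j\in\A_\infty$ such that $q:=\sum_jt_j^*c_jt_j-2$ is positive in $\pi_{\Gamma/N_n}$, for all large $n$ and all orientations. Increasing $J$, with $t_j=0$ for the new indices, we may assume that all $t_j$ lie in $\A_J$.

Let $\Omega$ be a finite transitive oriented $\Gamma_J$-set. For large $n$ it is a quotient of the $\Gamma_J$-orbit of the trivial coset in $\Gamma/N_n$. Pull back its orientation, and extend this to an orientation of the $\Gamma$-set $\Gamma/N_n$. This is possible because no $a_j$ fixes a coset. Then $\pi_\Omega$ is contained in the restriction of $\pi_{\Gamma/N_n}$ to $\A_J$, so $\pi_\Omega(q)\geq0$. The same follows for all finite oriented $\Omega$ by taking direct sums. By Lemma~\ref{squares}, $q+1$ is a sum of elements $y^*y$, and this contradicts Lemma~\ref{no-squares}.
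\end{proof}

\begin{remark}\label{no-bisections}
Let $G_\infty$ be the part of this last groupoid lying over $n=\infty$. It has property~A because $\Gamma$ is exact, and it satisfies (c). So $C^*_r(G_\infty)$ is stable by Theorem~\ref{stable-thm}. Yet no compact open bisection moves $Z_\infty\times\{0\}$ into its complement, since that would give an identity $\sum_jt_j^*c_jt_j=1$ in some $\A_J$. Thus Cuntz subequivalence in condition (e) cannot be replaced by dynamical subequivalence.
\end{remark}

\begin{remark}
The groupoid in Theorem~\ref{sharp}(i) does not come from a group action. We do not know whether the dimension hypothesis can be removed from Corollary~\ref{classes}(ii).
\end{remark}

\end{document}
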